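\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Limit solutions of semilinear elliptic systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider planar systems $-\Delta u+g(u)=\mu$, where $\mu$ is a vector-valued measure for which there may be no solution. We compute the datum $\mu^\#$ of the limit of solutions along an arbitrary bounded sequence of data. It is obtained by projecting the masses of dyadic squares orthogonally onto an explicit convex set. The result covers the Chern-Simons system with nonnegative data, Toda systems, and gradients of convex functions of any growth under a geometric condition. For exponential gradient systems we deduce a solvability criterion, and we show that mollification replaces each atom by its nearest point in a polyhedron. For the Chern-Simons system we find all limit solutions.
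\end{abstract}

\keywords{elliptic system, measure data, reduced limit, Chern-Simons system, Toda system}
\subjclass[2020]{Primary 35R06; Secondary 35J57, 35J61}
\maketitle

\section{Introduction and main results}

This paper is about limits of solutions of the system
\begin{equation}\label{sys}
-\Delta u+g(u)=\mu\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^2$ is smooth and bounded, $g:\R^m\to\R^m$ is continuous, and $\mu$ is a finite measure with values in $\R^m$. A solution is a function $u\in L^1$ with $g(u)\in L^1$ that satisfies \eqref{sys} in the sense of distributions. It solves the Dirichlet problem if moreover $u\in W^{1,1}_0$. The model is the Chern-Simons system
\begin{equation}\label{CS}
\left\{\begin{aligned}
-\Delta u+\e^v(\e^u-1)&=\mu,\\
-\Delta v+\e^u(\e^v-1)&=\nu.
\end{aligned}\right.
\end{equation}

Already for one equation, measures behave differently from $L^1$ functions \cite{BB,BS}. When $g(t)=\e^t-1$, V\'azquez \cite{V} proved that the Dirichlet problem is solvable exactly when no atom of $\mu$ exceeds $4\pi$. Solvability is therefore not preserved by weak limits. Suppose that $u_n$ solves \eqref{sys} with datum $\mu_n$ and that
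\begin{equation}\label{standing}
u_n\to u\ \text{ in }L^1(\Omega),\qquad \sup_n\big(|\mu_n|(\Omega)+\|g(u_n)\|_{L^1}\big)<\infty .
\end{equation}
Then $u$ solves \eqref{sys} with the finite measure
\[
\mu^\#=-\Delta u+g(u),
\]
called the \emph{reduced limit}. The problem is to compute $\mu^\#$ from the data $\mu_n$.

For scalar convex nonlinearities and mollified data, Brezis, Marcus and Ponce \cite{BMP} identified $\mu^\#$ with the largest measure below $\mu$ for which a solution exists. Marcus and Ponce \cite{MP} introduced reduced limits of general sequences and proved that they do not depend on the boundary values; see also \cite{BhM}. Both works rely on the order of the real line.

Less is known for systems. Klimsiak \cite{K} obtained existence under an angle condition for measures that do not charge polar sets. Lin, Ponce and Yang \cite{LPY} showed that, for $\mu,\nu\ge0$, the Dirichlet problem for \eqref{CS} is solvable if and only if no atom of $\mu+\nu$ exceeds $4\pi$.

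The closest work to ours is that of Ponce and Presoto \cite{PP}. For the scalar Chern-Simons equation they proved that every nonnegative approximation of $\mu$ has the same reduced limit. For \eqref{CS} with nonnegative data converging weakly to $(\mu,\nu)$, they proved \cite[Theorem~1.2]{PP} that
\begin{equation}\label{sum}
\begin{gathered}
0\le\mu^\#\le\mu,\qquad 0\le\nu^\#\le\nu,\\
\mu^\#+\nu^\#\text{ is $\mu+\nu$ with its atoms truncated at }4\pi .
\end{gathered}
\end{equation}
They found the two components separately in two special cases. They also showed that approximations of $(5\pi\delta_a,2\pi\delta_a)$ can lead to $(3\pi\delta_a,\pi\delta_a)$ as well as to $(\frac{7\pi}2\delta_a,\frac\pi2\delta_a)$. This leaves two questions: which limit does a given sequence select, and which limits occur? We answer the first for a large class of systems, and then the second for \eqref{CS}.

\medskip
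We equip $\R^m$ with any Euclidean scalar product. The nonlinearity will enter the answer only through a convex function $F:\R^m\to[0,\infty)$. We make two assumptions.
\begin{enumerate}[(A)]
\item There are $t_0$ and a convex Lipschitz function $\Phi$ on $\R^m$ with the following property. If $t\ge t_0$ and $\zeta$ is an outer normal to $\{F\le t\}$ at a boundary point $\xi$, then $p\cdot\zeta\ge|\zeta|$ for some $p\in\partial\Phi(\xi)$.
\item There are $C>0$ and a set $\Sigma\subset\R^m$, containing the values of all the $u_n$, such that for $\xi\in\Sigma$ and $\eta\in\R^m$,
\begin{align}
g(\xi)\cdot(\xi-\eta)&\ge-C\big(1+|\xi|+|\eta|+|g(\xi)|+F(\eta)\big),\label{B1}\\
F(\xi)&\le C(1+|\xi|)(1+|g(\xi)|).\label{B2}
\end{align}
\end{enumerate}
Assumption (B) always holds when $g=\nabla F$. Assumption (A) holds, with $\Phi$ a multiple of $|\xi|$, if $m=1$, if $F$ is radial, or if $F$ satisfies the angle condition $\nabla F(\xi)\cdot\xi\ge c|\nabla F(\xi)||\xi|$. There is no restriction on the growth of $F$, and $g$ need not be monotone or a gradient. The exponential systems below satisfy both assumptions, and so does \eqref{CS} with nonnegative data.

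Let $Q$ be a half-open square and let $k,D$ be positive integers. Denote by $\cT$ the tree of dyadic subsquares $S$ of $Q$ of generations $j(S)=0,\dots,D$, where $j(Q)=0$. Set $\kappa=\frac{\log2}{2\pi}$. An array $(\phi_S)_{S\in\cT}$ of vectors of $\R^m$ is \emph{admissible} if
\[
F\Big(\kappa\sum_{S'\supset S}\phi_{S'}\Big)\le4^{j(S)+k}\quad\text{for every }S\in\cT .
\]
Inclusions are never assumed strict. The admissible arrays form a closed convex set, which contains $0$ when $k$ is large. We project the array $(\mu(S))_{S\in\cT}$ orthogonally in $\ell^2(\cT;\R^m)$ onto this set, and we denote by $\Pi_{k,D}(\mu;Q)$ the entry of the projection at $Q$.

\begin{theorem}\label{main}
Assume \eqref{standing}, \textup{(A)} and \textup{(B)}. Let $\ell>0$, let $Q_x=x+[0,\ell)^2$, and let $U$ be a compact set of points $x$ such that $\overline{Q_x}\subset\Omega$. Then
\begin{equation}\label{formula}
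\lim_{k\to\infty}\limsup_{n\to\infty}\limsup_{D\to\infty}\int_U\big|\Pi_{k,D}(\mu_n;Q_x)-\mu^\#(Q_x)\big|\dif x=0 .
\end{equation}
\end{theorem}

Since $\ell$ is arbitrary, this determines $\mu^\#$. The data are arbitrary vector measures and no boundary condition is imposed. The formula involves no differential equation, and the next three results come from evaluating it.

Given nonzero vectors $b_1,\dots,b_q\in\R^m$ and numbers $c_i>0$, consider
\begin{equation}\label{exp}
g(\xi)=\sum_{i=1}^qc_i(\e^{b_i\cdot\xi}-1)\,b_i,\qquad P=\{\xi: b_i\cdot\xi\le4\pi\text{ for every }i\}.
\end{equation}
Let $\mu^*$ be the measure obtained from $\mu$ by replacing each atom $\mu(\{a\})$ by its orthogonal projection $\Proj_P\mu(\{a\})$. Only finitely many atoms change. We fix a bounded function $\rho\ge0$ of integral $1$ supported in the unit disc, and we write $\rho_r=r^{-2}\rho(\cdot/r)$.

\begin{theorem}\label{thmexp}
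Let $g$ be given by \eqref{exp}. The Dirichlet problem for \eqref{sys} has a solution if and only if $\mu(\{a\})\in P$ for every $a\in\Omega$, and the solution is unique. For every $\mu$, the solutions with data $\rho_r*\mu$ converge in $L^1(\Omega)$, as $r\to0$, to the solution with datum $\mu^*$.
\end{theorem}

Other approximations may lead to other limits. The next theorem gives a condition that rules this out.

\begin{theorem}\label{thmToda}
Let $g$ be given by \eqref{exp}, with $b_i\cdot b_l\le0$ for $i\ne l$. Let $(\mu_n)$ be measures with atoms in $P$ such that $b_i\cdot\mu_n\ge0$ for every $i$. If $\mu_n$ converges weakly to $\mu$, then the solutions of the Dirichlet problem with data $\mu_n$ converge in $L^1(\Omega)$ to the solution with datum $\mu^*$.
\end{theorem}

Weak convergence is tested against continuous functions vanishing on $\partial\Omega$. An example is
\[
-\Delta u_i+\sum_lK_{il}\,c_l(\e^{u_l}-1)=\mu_i,
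\]
with $K$ symmetric and positive definite. Here the scalar product is $\xi^TK^{-1}\eta$ and the $b_i$ are the columns of $K$. Theorem~\ref{thmToda} thus applies to the Toda system of every simple Lie algebra, with nonnegative data. For $SU(3)$, the atom $(6\pi,0)$ becomes $(4\pi,\pi)$. Mass passes from one component to the other, so $\mu^*$ need not lie below $\mu$.

We finally return to \eqref{CS}. Let $T(t)=\max\{-4\pi,\min\{t,4\pi\}\}$.

\begin{theorem}\label{thmCS}
Let $\mu_n,\nu_n\ge0$ converge weakly to $\mu,\nu$. Let $(u_n,v_n)$ be solutions of the Dirichlet problem for \eqref{CS} that converge in $L^1(\Omega)$, with reduced limit $(\mu^\#,\nu^\#)$.
\begin{enumerate}[$(i)$]
\item The measure $\mu^\#-\nu^\#$ is given by \eqref{formula}, applied to the scalar data $\mu_n-\nu_n$ with $F(t)=\e^{|t|}$. It is therefore the reduced limit for the equation $-\Delta w+2\sinh w=\mu_n-\nu_n$.
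\item At every $a\in\Omega$, with $\alpha=\mu(\{a\})$ and $\beta=\nu(\{a\})$,
\begin{equation}\label{interval}
T\big(\min\{\alpha,4\pi\}-\beta\big)\le(\mu^\#-\nu^\#)(\{a\})\le T\big(\alpha-\min\{\beta,4\pi\}\big).
\end{equation}
Conversely, every pair of measures satisfying \eqref{sum} and \eqref{interval} is the reduced limit of some approximation of $(\mu,\nu)$ by bounded nonnegative functions.
\item If $\mu_n=\alpha\rho_{s_n}(\cdot-a)$ and $\nu_n=\beta\rho_{r_n}(\cdot-a)$, where $s_n\le r_n\to0$ and $\log r_n/\log s_n\to\theta$, then
\[
(\mu^\#-\nu^\#)(\{a\})=T\big(\min\{\alpha-\beta,\ 4\pi-(1-\theta)\beta\}\big).
\]
\end{enumerate}
\end{theorem}

The two limits found in \cite{PP} are the endpoints of the interval \eqref{interval}. By $(iii)$, the limit depends continuously on the ratio of the logarithms of the two concentration scales.

To prove Theorem~\ref{main}, we show that the projection solves a vector obstacle problem on the tree, and that $u_n$ nearly solves the same problem. Kato's inequality then takes the place of the comparison principle. Dyadic models of potentials go back to \cite{HW}; see \cite{ARSW} for potential theory on trees. We borrow the use of good points of a random grid from \cite{NTV}. The last step, which tests against a truncated potential, is inspired by the inverse maximum principle for sequences in \cite{MP}.

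\section{Proof of Theorem~\ref{main}}

\subsection{The projection as an obstacle problem}
Fix $Q$, $D$, and $k$ with $4^k>\max\{F(0),t_0\}$. The convex sets
\[
K_S=\{F\le4^{j(S)+k}\}
\]
contain $0$, and they increase as $S$ decreases.

A \emph{charge} is a scalar or vector function $\lambda$ on $\cT$. We set
\[
\lambda[S]=\sum_{S'\subset S}\lambda_{S'},\qquad (G\lambda)_S=\kappa\sum_{S'\supset S}\lambda[S'] .
\]
The operator $G$ has the symmetric nonnegative kernel $\kappa\,\#\{S''\in\cT:S''\supset S\cup S'\}$. We identify a measure $\lambda$ with the charge equal to $\lambda(S)$ on generation $D$ and to zero elsewhere, so that $\lambda[S]=\lambda(S)$.

Let $\hat S$ be the parent of $S$. We give $Q$ a fictitious parent $\hat Q$, at which all potentials vanish. Then $Z=G\lambda$ if and only if
\[
\kappa\lambda_S=\sum_{S'\sim S}(Z_S-Z_{S'})\quad\text{for every }S\in\cT,
\]
where $S'$ runs over the parent and the children of $S$.

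Let $\Psi$ be convex with $\Psi(0)=0$, and let $p_S\in\partial\Psi(Z_S)$. Since $\Psi(Z_S)-\Psi(Z_{S'})\le p_S\cdot(Z_S-Z_{S'})$, we have Kato's inequality
\begin{equation}\label{Kato}
\Psi(Z)=G\lambda'\quad\text{with}\quad\lambda'\le p\cdot\lambda .
\end{equation}
In particular,
\begin{equation}\label{Kato2}
\Psi(Z_S)-\Psi(Z_{\hat S})\le\kappa\,(p\cdot\lambda)[S].
\end{equation}
This last inequality is unchanged if a constant is added to $\Psi$.

Given a vector charge $\mu$, let $\psi$ be the projection of the array $(\mu[S])$. Define the charge $\tau$ by $\psi_S=(\mu-\tau)[S]$, and let $Z=G(\mu-\tau)$. In the variable $Z$ the constraints read $Z_S\in K_S$. The gradient of $\frac12\sum_S|\psi_S-\mu[S]|^2$ with respect to $Z_S$ is $-\tau_S/\kappa$. Hence
\begin{equation}\label{VI}
Z_S\in K_S\quad\text{and}\quad\tau_S\cdot(Z_S-\eta)\ge0\ \text{ for every }\eta\in K_S .
\end{equation}
Note that $\Pi_{k,D}(\mu;Q)=\mu[Q]-\tau[Q]$.

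\begin{lemma}\label{tree}
There is $C_0$, depending only on $\Phi$, such that for every $S\in\cT$,
\[
|\psi_S|\le|\mu|[S]\quad\text{and}\quad|\tau|[S]\le C_0|\mu|[S].
\]
Moreover, $|\Pi_{k,D}(\mu;Q)-\Pi_{k,D}(\mu';Q)|\le|\mu-\mu'|[Q]$ for any two charges.
\end{lemma}

\begin{proof}
Apply \eqref{Kato2} with $\Psi(\xi)=|\xi-Z_{\hat S}|$, taking $p=0$ where $Z=Z_{\hat S}$. For $S'\subset S$ we have $Z_{\hat S}\in K_{S'}$, so $p_{S'}\cdot\tau_{S'}\ge0$ by \eqref{VI}. As $Z_S-Z_{\hat S}=\kappa\psi_S$, the first estimate follows.

Next take $\Psi=\Phi$. By (A) and \eqref{VI}, we can choose $p$ so that $p\cdot\tau\ge|\tau|$. Then \eqref{Kato2} gives $|\tau|[S]\le\operatorname{Lip}(\Phi)\big(|\mu|[S]+|\psi_S|\big)$.

Finally, $(\tau-\tau')\cdot(Z-Z')\ge0$ by \eqref{VI}. The last assertion follows from \eqref{Kato2}, applied to $|Z-Z'|$ at $S=Q$.
\end{proof}

\subsection{Comparison with the logarithmic potential}
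Fix $0<\eps<1/2$, an index $n$, and $Q=Q_x$ with $x\in U$. In this section, constants $C$ are independent of $n,k,D,x,\eps$. Constants $C_\eps$ may depend in addition on $\eps$. Write
\[
R=g(u_n),\qquad\lambda=\mu_n-R\dif y,\qquad\Lambda=|\mu_n|+|R|\dif y .
\]
Let $\tau$ and $Z$ be associated with $\mu_n$ as above, and set
\[
z=G\lambda,\qquad Y=Z-z=G(R-\tau),\qquad W=G(\Lambda+|\tau|).
\]
By Lemma~\ref{tree}, $(\Lambda+|\tau|)[Q]\le C$. Also $|z_S|,|Z_S|\le W_S\le C(j(S)+1)$.

Let $S_j(y)$ be the dyadic square of generation $j$ containing $y\in Q$. We write $W(y)$ for $W_{S_D(y)}$, and similarly for the other functions on $\cT$. The set of \emph{good points} is
\[
E=\big\{y\in Q:\dist(y,\partial S_j(y))\ge\eps\ell\,2^{-j}(j+1)^{-2}\text{ for every }j\ge0\big\}.
\]
We have $|Q\setminus E|\le7\eps\ell^2$. Since $E=E_x$ moves with $Q_x$, Fubini's theorem gives
\begin{equation}\label{bad}
\int_U\Lambda(Q_x\setminus E_x)\dif x\le C\eps .
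\end{equation}

Let $\Omega'\subset\Omega$ be a compact neighborhood of the union of the squares $\overline{Q_x}$, $x\in U$. Choose $j_1\ge2$ so that $B_r(y)\subset\Omega'$ whenever $y$ belongs to this union and $r\le\ell2^{-j_1/2}$. The function
\[
u_n-\kappa\int_\Omega\log_2\frac{\ell}{|\cdot-y'|}\dif\lambda(y')
\]
is harmonic and bounded in $L^1(\Omega)$, hence bounded by $C$ on $\Omega'$. In particular, $(u_n)$ is bounded in $L^p(\Omega')$ for every $p<\infty$.

For real $i\ge j_1/2$, let $\bar u_i(y)$ be the mean of $u_n$ on the disc $B$ of center $y$ and radius $\ell2^{-i}$. Minkowski's inequality, applied to the logarithmic kernel, gives
\begin{equation}\label{means}
\frac1{|B|}\int_B|u_n|^2\le C(1+i)^2,\qquad\int_Q|u_n-\bar u_i|\le C4^{-i}.
\end{equation}

\begin{lemma}\label{kernel}
Let $y\in E$, $j_1\le j\le D$ and $S=S_j(y)$. If $|i-j|\le\eps j$, then
\[
|\bar u_i(y)-z_S|\le\eps W_S+C_\eps .
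\]
\end{lemma}

\begin{proof}
For $y'\in\Omega\setminus\{y\}$, let $J$ be the number of dyadic subsquares of $Q$, of all generations, that contain both $y$ and $y'$. Then $|y-y'|\le C2^{-J}$. Since $y'\notin S_J(y)$ and $y$ is good, we also have $|y-y'|\ge\eps\ell2^{-J}(J+1)^{-2}$. Thus
\[
\Big|\log_2\frac\ell{|y-y'|}-J\Big|\le\eps J+C_\eps .
\]
The mean of $\log_2(\ell/|\cdot-y'|)$ on the disc $B$ differs from $\min\{\log_2(\ell/|y-y'|),i\}$ by at most $1$. Hence it differs from $\min\{J,j+1\}$ by at most $\eps\min\{J,j+1\}+C_\eps$. This also holds for $y'=y$, with $J=\infty$. It remains to observe that
\[
z_S=\kappa\int\min\{J,j+1\}\dif\lambda,\qquad\kappa\int\min\{J,j+1\}\dif\Lambda\le W_S.\qedhere
\]
\end{proof}

The next two lemmas say that $z$ nearly satisfies both conditions in \eqref{VI}, with $R$ in place of $\tau$.

\begin{lemma}\label{constraint}
If $S\in\cT$ meets $E$, then $\dist(z_S,K_S)\le\eps W_S+C_\eps$. Consequently,
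\[
-\tau_S\cdot Y_S\le|\tau_S|(\eps W_S+C_\eps).
\]
\end{lemma}

\begin{proof}
Let $j=j(S)$. If $j<j_1$, then $|z_S|\le C$ and the claim is clear. Let $j\ge j_1$. By \eqref{B2}, wherever $F(u_n)>4^j$ we have
\[
1+|u_n|>2^{\eps j}\quad\text{or}\quad1+|R|\ge4^j2^{-\eps j}/C .
\]
Chebyshev's inequality in $L^{2/\eps}$ and in $L^1$ shows that
\[
|\{F(u_n)>4^j\}\cap\Omega'|\le C_\eps4^{-j}2^{\eps j}.
\]
Take $y\in S\cap E$ and $i=(1-\eps)j$. The function $\dist(\xi,K_S)$ is convex, is at most $|\xi|$, and vanishes where $F(\xi)\le4^j$. By the inequalities of Jensen and Cauchy-Schwarz and by \eqref{means},
\[
\dist(\bar u_i(y),K_S)\le C_\eps(1+j)\big(4^i4^{-j}2^{\eps j}\big)^{1/2}=C_\eps(1+j)2^{-\eps j/2}\le C_\eps .
\]
Lemma~\ref{kernel} gives the first assertion, and \eqref{VI} gives the second.
\end{proof}

\begin{lemma}\label{reaction}
For $j_1\le j\le D/2$ there is a function $f_j\ge0$ with $\int_Qf_j\le C4^{-(1+\eps)j}$ such that, for a.e.\ $y\in E$ with $|R(y)|\ge4^{j+k}$,
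\begin{align}
|u_n(y)-z(y)|&\le\eps W(y)+C_\eps+f_j(y),\label{uz}\\
R(y)\cdot Y(y)&\le|R(y)|\big(2\eps W(y)+C_\eps+Cf_j(y)\big).\label{RY}
\end{align}
\end{lemma}

\begin{proof}
Let $i=\lceil(1+\eps)j\rceil\le D$. Set $S=S_j(y)$, $S'=S_i(y)$ and
\[
f_j(y)=|u_n(y)-\bar u_i(y)|+W(y)-W_{S'} .
\]
The integral of $W(y)-W_{S'}$ over $Q$ is at most $\kappa(\Lambda+|\tau|)[Q]\sum_{l>i}\ell^24^{-l}$. Together with \eqref{means}, this gives the bound on $f_j$.

Along a chain of squares, the increments of $z$ and $Z$ are bounded by those of $W$. Thus \eqref{uz} follows from Lemma~\ref{kernel} applied to $S'$. Let $w=(\Lambda+|\tau|)[S]$. Then $W_{S'}-W_S\le\kappa(\eps j+1)w$ and $W_S\ge\kappa(j+1)w$. Therefore
\begin{equation}\label{ZZ}
|Z(y)-Z_S|\le\eps W(y)+C+f_j(y).
\end{equation}

We now use \eqref{B1} with $\xi=u_n(y)$ and $\eta=Z_S$. We have $F(Z_S)\le4^{j+k}\le|R(y)|$. Also $|Z_S|+|u_n(y)|\le C(1+j)+f_j(y)$, by \eqref{means}. Hence
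\[
R(y)\cdot(Z_S-u_n(y))\le C(1+f_j(y))|R(y)| .
\]
Since $Y(y)=(Z(y)-Z_S)+(Z_S-u_n(y))+(u_n(y)-z(y))$, this inequality, \eqref{uz} and \eqref{ZZ} imply \eqref{RY}.
\end{proof}

\subsection{Conclusion}
Fix $C_\eps\ge1$ valid in Lemmas~\ref{constraint} and~\ref{reaction}, and let $A=C_\eps/\sqrt\eps$. We choose the remaining parameters in the following order.
\begin{itemize}
\item Take $L\ge1$ such that $\int_{\{|g(u)|\ge L\}}|g(u)|\le\eps$ and $|\{|g(u)|=L\}|=0$. Let $H=(A+L)/\eps$.
\item Take any $k$ so large that $4^k>L$ and $F,|g|<4^k$ on the ball $\{|\xi|\le2H+C_\eps+1\}$.
\item Take $j_0\ge j_1$ such that $4^k\sum_{j\ge j_0}4^{-\eps j}\le\eps$.
\end{itemize}
Let $\mathcal A$ be the set of points $y\in E$ such that $4^{j+k}\le|R(y)|<4^{j+k+1}$ for some $j$ with $j_0\le j\le D/2$. At such a point put $f=f_j$. Then
\begin{equation}\label{fsmall}
\int_{\mathcal A}|R|f\le C\eps .
\end{equation}
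On the remaining set $\mathcal B=(Q\cap\{|R|>L\})\setminus\mathcal A$ we have $\int_{\mathcal B}|R|\le\omega$, where
\[
\omega=\Lambda(Q\setminus E)+\int_{\{L<|R|<4^{j_0+k}\}}|R|+\int_{\{|R|\ge4^{D/2}\}}|R| .
\]
Applying Lemma~\ref{tree} to the maximal squares that do not meet $E$, we also get
\begin{equation}\label{taubad}
\sum_{S\cap E=\emptyset}|\tau_S|\le C_0\,\omega .
\end{equation}

We first estimate $Y$. Apply \eqref{Kato} to the pair $(Y,W)$ and the convex function $(|Y|-\sqrt\eps\,W-A)^+$. The charge of $W$ is nonnegative, so its contribution may be dropped. Where this function is positive, we have $|Y|\ge1$ and $2\eps W+C_\eps\le2\sqrt\eps\,|Y|$. By Lemmas~\ref{constraint} and~\ref{reaction}, at such squares
\[
\frac Y{|Y|}\cdot(R-\tau)\le|R|1_{\{|R|\le L\}}+\sigma,
\]
where
\[
\sigma=2\sqrt\eps\,(|R|+|\tau|)+C|R|f\,1_{\mathcal A}+|R|1_{\mathcal B}+|\tau|1_{\{S\cap E=\emptyset\}}.
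\]
By \eqref{fsmall} and \eqref{taubad}, $\sigma[Q]\le C(\sqrt\eps+\omega)$. The potential of a function bounded by $L$ is at most $CL$. We obtain
\begin{equation}\label{Ybound}
|Y|\le A+CL+\sqrt\eps\,W+G\sigma .
\end{equation}

We next test the identity $Y=G(R-\tau)$. Let $\chi=\min\{W/H,1\}$. By \eqref{Kato}, $\chi=G\gamma$ with $\gamma\ge0$, and $\gamma[Q]=\chi_Q/\kappa\le C/H$. Using the symmetry of $G$, the bound $\chi\le1$ and \eqref{Ybound}, we get
\begin{align*}
\Big|\int_Q\chi R-\sum_S\chi_S\tau_S\Big|=\Big|\sum_S\gamma_SY_S\Big|
&\le C\frac{A+L}H+\sqrt\eps\,(\Lambda+|\tau|)[Q]+\sigma[Q]\\
&\le C(\sqrt\eps+\omega).
\end{align*}

We now remove $\chi$. If $\tau_S\ne0$, then $F(Z_S)\ge4^k$. Hence $W_S\ge|Z_S|\ge H$ and $\chi_S=1$. If $y\in\mathcal A$ and $f(y)\le1$, then \eqref{uz} gives $|u_n(y)|\le2W(y)+C_\eps+1$. Since $|R(y)|\ge4^k$, the choice of $k$ forces $\chi(y)=1$. Thus
\[
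\int_{\mathcal A}(1-\chi)|R|\le\int_{\mathcal A}|R|f\le C\eps.
\]
Finally, $L\int_Q\chi\le(L/H)\int_QW\le C\eps$. It follows that
\[
\Big|\int_{Q\cap\{|R|>L\}}R-\tau[Q]\Big|\le C(\sqrt\eps+\omega),
\]
that is,
\begin{equation}\label{final}
\Big|\Pi_{k,D}(\mu_n;Q)-(-\Delta u_n)(Q)-\int_{Q\cap\{|R|\le L\}}R\Big|\le C(\sqrt\eps+\omega).
\end{equation}

It remains to integrate in $x$ and pass to the limit. The third term of $\omega$ vanishes as $D\to\infty$. Since $g(u_n)\to g(u)$ in measure, the upper limit of the second term as $n\to\infty$ is at most $\eps$. The first term is controlled by \eqref{bad}.

The measures $\Delta u_n$ are bounded and converge weakly to $\Delta u$. Approximating the indicator of a square in $L^1$ by continuous functions, we see that $\Delta u_n(Q_x)\to\Delta u(Q_x)$ in $L^1(U)$. Moreover, $R1_{\{|R|\le L\}}\to g(u)1_{\{|g(u)|\le L\}}$ in $L^1(\Omega)$. We conclude from \eqref{final} that, for every large $k$,
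\[
\limsup_{n\to\infty}\limsup_{D\to\infty}\int_U\big|\Pi_{k,D}(\mu_n;Q_x)-\mu^\#(Q_x)\big|\dif x\le C\sqrt\eps .
\]
Since $\eps$ is arbitrary, the theorem follows.\qed

\section{Proof of Theorem~\ref{thmexp}}\label{secexp}

Let
\[
h(\xi)=\max\{0,b_1\cdot\xi,\dots,b_q\cdot\xi\},\qquad F=\e^h .
\]
An array is then admissible if and only if
\begin{equation}\label{cesaro}
\sum_{S'\supset S}\phi_{S'}\in(j(S)+k)P\quad\text{for every }S\in\cT .
\end{equation}

Let $\pi_0$ be the projection onto the cone $\{h=0\}$, and let $d(\xi)=|\xi-\pi_0\xi|$. Hoffman's bound for linear inequalities \cite{H} states that $d\le Ch$. Since $b_i\cdot\pi_0\xi\le0$,
\begin{equation}\label{Hoffman}
b_i\cdot(\xi-\pi_0\xi)\ge b_i\cdot\xi .
\end{equation}
The normals to a level set of $h$ at $\xi$ are nonnegative combinations of the $b_i$ with $b_i\cdot\xi=h(\xi)$. Hence (A) holds with $\Phi$ a large multiple of $d$.

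We begin with two lemmas, which hold for every $g$ satisfying (B) with this $F$. Both use the following consequence of Theorem~\ref{main} and Chebyshev's inequality. Given $a\in\Omega$ and $\delta>0$, for every small $\ell$ there is $k$ such that, for $n$ large and then $D$ large,
\begin{equation}\label{half}
|\Pi_{k,D}(\mu_n;Q)-\mu^\#(\{a\})|\le\delta
\end{equation}
for at least half, in measure, of the squares $Q$ of side $\ell$ containing $a$.

\begin{lemma}\label{local}
Assume \eqref{standing}, and let $\mu_n$ converge weakly to $\mu$.
\begin{enumerate}[$(i)$]
\item The measure $\mu^\#-\mu$ is supported in a finite set.
\item For every $a\in\Omega$ there are integers $n_l,k_l,D_l$ and squares $Q_l$ such that
\[
\mu_{n_l}(Q_l)\to\mu(\{a\}),\qquad\Pi_{k_l,D_l}(\mu_{n_l};Q_l)\to\mu^\#(\{a\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|\mu_n|$ converges weakly to a measure $\varsigma$. Let $c=4\pi/\max_i|b_i|$. If $\varsigma(\{a\})<c$, then for some disc $B$ around $a$ we have $|\mu_n|(B)\le c$ for large $n$. For $Q\subset B$, the array $(\mu_n(S))$ then satisfies \eqref{cesaro}, so $\Pi_{k,D}(\mu_n;Q)=\mu_n(Q)$. Theorem~\ref{main} gives $\mu^\#=\mu$ near $a$. This proves $(i)$.

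More than half of the squares of side $\ell$ containing $a$ also contain $B_{\ell/10}(a)$, so one of these satisfies \eqref{half}. For such squares,
\[
\limsup_{n\to\infty}|\mu_n(Q)-\mu(\{a\})|\le2\varsigma\big(\overline{B_{2\ell}(a)}\setminus\{a\}\big).
\]
Letting $\delta$ and $\ell$ tend to zero, we obtain $(ii)$.
\end{proof}

\begin{lemma}\label{bumps}
Assume \eqref{standing}, and suppose that
\[
\mu_n=\alpha_1\rho_{r_n}(\cdot-a)+\alpha_2\rho_{s_n}(\cdot-a)+\mu_n',
\]
where $\alpha_1,\alpha_2\in\R^m$, $s_n\le r_n\to0$ and $\lim_{r\to0}\limsup_n|\mu'_n|(B_r(a))=0$. For every $\delta>0$ there are $k$, and integers $t_1\le t_2$ depending on $n$, such that
\[
t_1=\log_2(1/r_n)+O(1),\qquad t_2=\log_2(1/s_n)+O(1),
\]
and
\[
\limsup_{n\to\infty}|\mu^\#(\{a\})-X_1/t_1|\le2\delta .
\]
Here $(X_1,X_2)$ minimizes
\begin{equation}\label{string}
\frac{|X_1|^2}{2t_1}+\frac{|X_2-X_1|^2}{2(t_2-t_1)}-\alpha_1\cdot X_1-\alpha_2\cdot X_2
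\end{equation}
subject to $X_i\in(t_i+k-1)P$. If $r_n=s_n$, then $t_1=t_2$. Whenever $t_1=t_2$, we require $X_1=X_2$ and omit the second term.
\end{lemma}

\begin{proof}
Take $\ell$ so small that \eqref{half} is available and $|\mu_n'|(B_{2\ell}(a))\le\delta$ for large $n$. By Lemma~\ref{tree}, discarding $\mu_n'$ changes $\Pi_{k,D}$ by at most $\delta$.

Let $J_1$ and $J_2$ be the largest integers with $\ell2^{-J_1}\ge40r_n$ and $\ell2^{-J_2}\ge40s_n$. Put $t_i=J_i+1$ and $S^i=S_{J_i}(a)$. For at least four fifths of the squares $Q$ containing $a$, we have $B_{r_n}(a)\subset S^1$ and $B_{s_n}(a)\subset S^2$. Choose such a square satisfying \eqref{half}, with $D\ge J_2$.

We compare the two bumps with the charges $\alpha_1$ at $S^1$ and $\alpha_2$ at $S^2$. The array of the first bump agrees with that of the first charge up to generation $J_1$. In generation $j>J_1$, the sum of the squares of its entries is at most $C4^{J_1-j}$. The same holds for the second bump, with $J_2$. The two arrays are therefore at a bounded distance in $\ell^2$, and so are their projections.

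By Lemma~\ref{tree}, both projections vanish on the squares disjoint from $S^1$. We claim that both are constant along the chain from $Q$ to $S^1$. Replace the entries along this chain by their mean. This preserves \eqref{cesaro}, because the condition $X\in(t+k-1)P$ is convex in $(t,X)$ and holds at $(0,0)$. It does not increase the distance to the data, which are constant along the chain. The claim follows from the uniqueness of the projection. The chain has $t_1$ elements, so the entries of the two projections at $Q$ differ by $O(t_1^{-1/2})$.

For the two charges, the same argument shows that the projection is also constant on the part of the chain below $S^1$ down to $S^2$, and vanishes off the chain. Let $X_i$ be the sum of its entries from $Q$ to $S^i$. Half the squared distance to the data equals \eqref{string} up to a constant, and the entry at $Q$ is $X_1/t_1$.
\end{proof}

We now prove the theorem. Let $g$ be given by \eqref{exp}. Inequality \eqref{B1} follows from $\e^s(s-t)\ge-\e^t$. The gradient of the convex function $\sqrt{1+d^2}$ is the bounded Lipschitz monotone map
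\[
p(\xi)=\frac{\xi-\pi_0\xi}{\sqrt{1+d(\xi)^2}} .
\]
In $p(\xi)\cdot g(\xi)$, the terms with $b_i\cdot\xi<0$ are bounded. By \eqref{Hoffman} the other terms are nonnegative, and a term with $b_i\cdot\xi=h(\xi)$ is at least $c\e^{h(\xi)}-C$, because $d\le Ch$. Therefore
\begin{equation}\label{coercive}
p(\xi)\cdot g(\xi)\ge c\e^{h(\xi)}-C .
\end{equation}
In particular $F\le C(1+|g|)$, and (B) holds.

Two solutions $u,u'$ of the Dirichlet problem with the same datum coincide. Indeed, $g$ is monotone, so $|u-u'|\in W^{1,1}_0$ is subharmonic by Kato's inequality. The weak maximum principle \cite[Chapter~5]{P} then applies.

Suppose that $u$ is a solution with datum $\mu$. By \eqref{coercive}, $\e^{h(u)}\in L^1$. The mean of $u$ on $B_r(a)$ is
\[
\Big(\frac{\mu(\{a\})}{2\pi}+o(1)\Big)\log\frac1r .
\]
By Jensen's inequality, the mean of $b_i\cdot u$ is at most $2\log(1/r)+C$. Hence $\mu(\{a\})\in P$.

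Now let $\mu$ be arbitrary, let $r_n\to0$, and let $\mu_n=\rho_{r_n}*\mu$. A solution $u_n\in W^{1,2}_0$ is obtained by minimizing the convex energy. It satisfies $g(u_n)\in L^2$ by Trudinger's inequality. Testing with $p(u_n)$ and using \eqref{coercive}, we get
\begin{equation}\label{L1}
\|g(u_n)\|_{L^1}\le C\big(1+|\mu|(\Omega)\big).
\end{equation}
By linear regularity theory \cite[Chapter~3]{P}, a subsequence converges in $L^1$ to some $u\in W^{1,1}_0$. Apply Lemma~\ref{bumps} at any point $a$, with $s_n=r_n$, $\alpha_1=\mu(\{a\})$ and $\alpha_2=0$. Then $X_1/t_1$ is the projection of $\alpha_1$ onto $(1+(k-1)/t_1)P$, which tends to $\Proj_P\alpha_1$. Thus $\mu^\#(\{a\})=\Proj_P\mu(\{a\})$, and Lemma~\ref{local}$(i)$ gives $\mu^\#=\mu^*$.

By uniqueness, the whole family converges. If the atoms of $\mu$ lie in $P$, then $\mu^*=\mu$, and we have found a solution. By Fatou's lemma, this solution also satisfies \eqref{L1}.\qed

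\section{Proof of Theorem~\ref{thmToda}}

By \eqref{L1}, every subsequence has a further subsequence satisfying \eqref{standing}. By uniqueness and Lemma~\ref{local}$(i)$, it suffices to prove that $\alpha^\#=\mu^\#(\{a\})$ is the projection onto $P$ of $\alpha=\mu(\{a\})$, for every $a$.

Consider the projection $\psi$ of the array $(\mu_n(S))$. By \eqref{VI}, $\tau_S=\sum_it_S^ib_i$ with $t_S^i\ge0$. Moreover, $t^i_S$ vanishes unless the $i$-th constraint is active at $S$, that is, unless
\[
\sum_{S'\supset S}b_i\cdot\psi_{S'}=4\pi(j(S)+k).
\]
Fix $i$. If this constraint is not active at $S$, our sign assumptions give $b_i\cdot(\mu_n-\tau)_S\ge0$. In that case
\begin{equation}\label{flux}
b_i\cdot\psi_S\ge\sum_{S'\text{ child of }S}b_i\cdot\psi_{S'} .
\end{equation}

We claim that $b_i\cdot\psi\ge0$. If $b_i\cdot\psi_S<0$, then the constraint is not active at $S$. By \eqref{flux}, $b_i\cdot\psi$ is then negative at a child of $S$. Iterating, we reach generation $D$, where \eqref{flux} gives a contradiction.

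Suppose that the $i$-th constraint is active somewhere, and let $S$ be a maximal square where it is active. By \eqref{flux} and the claim, $b_i\cdot\psi$ is nonincreasing along the chain from $Q$ to $S$. Its sum along the chain is at least $4\pi(j(S)+1)$, so $b_i\cdot\psi_Q\ge4\pi$.

We have shown that $\mu_n(Q)-\psi_Q$ is a nonnegative combination of the $b_i$ such that $b_i\cdot\psi_Q\ge4\pi$. Finitely generated cones are closed. By Lemma~\ref{local}$(ii)$, $\alpha-\alpha^\#$ is therefore a nonnegative combination of the $b_i$ such that $b_i\cdot\alpha^\#\ge4\pi$. Since $\alpha^\#\in P$ by Theorem~\ref{thmexp}, this means that $\alpha^\#=\Proj_P\alpha$.\qed

\section{Proof of Theorem~\ref{thmCS}}\label{secCS}

For nonnegative data, $u_n$ and $v_n$ are nonnegative, and the nonlinear terms are bounded in $L^1$ by the masses of the data \cite[Chapter~7]{P}. Thus \eqref{standing} holds, and we may take $\Sigma=[0,\infty)^2$. We use the standard scalar product and $F=\e^h$, with
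\[
b_1=(1,1),\qquad b_2=(1,-1),\qquad b_3=(-1,1).
\]

Let us check (B). For $\xi\in\Sigma$, put $s=\xi_1+\xi_2$, $w=\xi_1-\xi_2$ and $m_0=\min\{\xi_1,\xi_2\}$. The sum and the difference of the components of $g(\xi)$ are
\[
g_+=2\e^s-\e^{\xi_1}-\e^{\xi_2},\qquad g_-=\e^{\xi_1}-\e^{\xi_2}.
\]
We have $\e^s-1\le g_+\le2\e^s$. Hence $F(\xi)=\e^s\le1+g_+$, which gives \eqref{B2}. Also, $g_-$ has the sign of $w$, and $|g_-|\le\e^{m_0+|w|}=\e^{s-m_0}$. Since $x(\log x-t)\ge-\e^t$ for $x\ge0$, we get, for every $t\in\R$,
\begin{align*}
g_+\,(s-t)&\ge-2\e^t,\\
g_-\,(w-t)&\ge|g_-|(\log|g_-|-|t|)-m_0|g_-|\ge-\e^{|t|}-\e^s .
\end{align*}
Take $t=\eta_1+\eta_2$ in the first inequality and $t=\eta_1-\eta_2$ in the second. Adding them gives \eqref{B1}.

\medskip
In the orthogonal coordinates $s$ and $w$, the polyhedron $P$ is the product of $\{s\le4\pi\}$ and $\{|w|\le4\pi\}$. The projection therefore acts separately on the sum and on the difference of the components. On the difference it is the scalar projection associated with $F(t)=\e^{|t|}$. The function $2\sinh t$ has the form \eqref{exp} with this same $F$. Assertion $(i)$ now follows from Theorem~\ref{main}.

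\medskip
We prove \eqref{interval}. Let $Z$ and $\tau$ correspond to the scalar problem with datum $\mu_n-\nu_n$, whose constraints are $|Z_S|\le4\pi\kappa(j(S)+k)$. Choose $\vartheta\in[0,1]$ with $\vartheta\mu_n(Q)=\min\{\mu_n(Q),4\pi\}$, and set $Y=Z-G(\vartheta\mu_n)$.

If $\tau_S>0$, then $Z_S$ equals its upper bound, so $Y_S\ge0$. If $\tau_S<0$, then $Z_S<0$, so $Y_S<0$. Inequality \eqref{Kato2} at $S=Q$, with $\Psi(t)=t^+$ and $p=1_{\{Y\ge0\}}$, yields
\[
\sum_S\tau_S^+\le(1-\vartheta)\mu_n(Q).
\]
Consequently,
\[
\Pi_{k,D}(\mu_n-\nu_n;Q)\ge\min\{\mu_n(Q),4\pi\}-\nu_n(Q).
\]
By Lemma~\ref{local}$(ii)$, $(\mu^\#-\nu^\#)(\{a\})\ge\min\{\alpha,4\pi\}-\beta$. By \eqref{sum}, this atom is also at least $-4\pi$. This is the lower bound in \eqref{interval}, and the upper bound follows by symmetry.

\medskip
We next prove $(iii)$, allowing in addition a remainder as in Lemma~\ref{bumps}. For the difference of the components, we must minimize \eqref{string} with $\alpha_1=-\beta$ and $\alpha_2=\alpha$, subject to
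\[
|X_i|\le\gamma_it_i,\qquad\gamma_i=4\pi\big(1+(k-1)/t_i\big).
\]
Let $\theta_n=t_1/t_2$, which tends to $\theta$, and assume first that $\theta_n<1$. For a given $X_1=t_1\xi$, the best choice of $X_2$ is $\min\{X_1+\alpha(t_2-t_1),\gamma_2t_2\}$. The derivative of the resulting function with respect to $X_1$ is
\[
\max\Big\{\xi+\beta-\alpha,\ \frac{\xi-\gamma_2}{1-\theta_n}+\beta\Big\}.
\]
This expression is increasing in $\xi$. Thus $X_1/t_1$ is the truncation to $[-\gamma_1,\gamma_1]$ of
\[
\min\{\alpha-\beta,\ \gamma_2-(1-\theta_n)\beta\}.
\]
The same formula holds when $\theta_n=1$. Since $\gamma_1,\gamma_2\to4\pi$, assertion $(iii)$ follows.

\medskip
It remains to prove the converse in $(ii)$. As $\theta$ runs over $[0,1]$, the value in $(iii)$ covers the interval from $T(\min\{\alpha,4\pi\}-\beta)$ to $T(\alpha-\beta)$. Exchanging the roles of $\mu$ and $\nu$ covers the rest of \eqref{interval}.

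Let $B$ be the finite set of points where the atom of $\mu+\nu$ exceeds $4\pi$. By \eqref{sum}, $(\mu^\#,\nu^\#)=(\mu,\nu)$ outside $B$. At a point of $B$, the pair of atoms is determined by its difference. Approximate the atoms at each point of $B$ by two bumps that produce the desired difference, and mollify the rest of $(\mu,\nu)$. The corresponding solutions exist \cite{LPY}, and they converge in $L^1$ along a subsequence. Their reduced limit is the prescribed pair.\qed

\section{Concluding remarks}

\subsection{Independence of the nonlinearity}
Formula \eqref{formula} involves neither $g$ nor the boundary values. Combined with the last assertion of Lemma~\ref{tree}, it gives the following counterpart of \cite[Theorem~1.2]{MP} for planar systems.

\begin{corollary}
Let $(g,u_n,\mu_n)$ and $(\tilde g,\tilde u_n,\tilde\mu_n)$ satisfy the assumptions of Theorem~\ref{main} with the same $F$. If $|\mu_n-\tilde\mu_n|$ converges weakly to $\varsigma$, then $|\mu^\#-\tilde\mu^\#|\le\varsigma$. In particular, equal data have equal reduced limits.
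\end{corollary}

\subsection{Higher dimensions}
Theorem~\ref{main} uses the fact that the logarithmic kernel and its dyadic model are asymptotically equal at good points. We have no such formula in dimension $N\ge3$. The splitting of the Chern-Simons system into two scalar equations does persist.

\begin{proposition}
Let $\Omega\subset\R^N$ be smooth and bounded, with $N\ge2$, and let $\mu_n,\nu_n\ge0$ be bounded in $L^1(\Omega)$. Let $(u_n,v_n)$, $s_n$ and $w_n$ solve the Dirichlet problems for \eqref{CS} and for
\[
-\Delta s_n+\e^{s_n}-1=\mu_n+\nu_n,\qquad-\Delta w_n+2\sinh w_n=\mu_n-\nu_n .
\]
If all these sequences converge in $L^1(\Omega)$, then the reduced limits for the two scalar equations are $\mu^\#+\nu^\#$ and $\mu^\#-\nu^\#$.
\end{proposition}

\begin{proof}
Put $V_n=(u_n,v_n)$ and $\tilde V_n=\frac12(s_n+w_n,s_n-w_n)$, with limits $V$ and $\tilde V$. The function $\tilde V_n$ solves \eqref{sys} with datum $(\mu_n,\nu_n)$ and a nonlinearity $\tilde g$ of the form \eqref{exp}, with the vectors $b_i$ of Section~\ref{secCS}. The difference $Y=V_n-\tilde V_n$ satisfies
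\[
-\Delta Y=f_n,\qquad f_n=\tilde g(\tilde V_n)-g(V_n).
\]
We must show that $f_n$ converges to $f=\tilde g(\tilde V)-g(V)$ in the sense of distributions.

Both nonlinearities satisfy \eqref{B1}, and $F$ is bounded by $C(1+|g|)$ on $\Sigma$ and by $C(1+|\tilde g|)$ everywhere. Hence $f_n\cdot Y\le\Theta_n$, with $\Theta_n\ge0$ bounded in $L^1$. Let $\mathcal G$ be the Green operator of $\Omega$. By Kato's inequality, for every $A>0$,
\[
|Y|\le A+\mathcal G\Theta_n/A .
\]
Let
\[
W=\mathcal G\big(\mu_n+\nu_n+|g(V_n)|+|\tilde g(\tilde V_n)|\big),\qquad\chi=\min\{W/H,1\}.
\]
Then $\chi=\mathcal G\gamma$ for a measure $\gamma\ge0$ of mass at most $C/H$. Let $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. Mollifying $\varphi Y$ with a radial kernel and using that $\mathcal G\Theta_n$ is superharmonic, we get
\[
\Big|\int_\Omega\chi\,\Delta(\varphi Y)\Big|\le A\gamma(\Omega)+\frac1A\int_\Omega\chi\Theta_n\le\frac{CA}H+\frac CA .
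\]

The functions $Y$ are bounded in $W^{1,p}$ for some $p>1$, while $0\le\chi\le1$ and $\|\chi\|_{L^1}\le C/H$. It follows that
\[
\Big|\int_\Omega\varphi\chi(f_n-f)\Big|\le\frac CA+o(1)\quad\text{as }H\to\infty,\text{ uniformly in }n .
\]
Where $\chi<1$, both $|V_n|$ and $|\tilde V_n|$ are less than $H$. Thus, for fixed $H$, dominated convergence gives $(1-\chi)(f_n-f)\to0$ in $L^1$. We let $n$, $H$ and $A$ tend to infinity in this order.
\end{proof}

\subsection{Signed data}
Theorems~\ref{main} and~\ref{thmexp} require no sign condition on the data. For the Chern-Simons system, however, \eqref{B1} fails with our choice of $F$ outside the positive quadrant, for instance at $\xi=(t,-1)$, $\eta=(t/2,-t/2)$ as $t\to\infty$. Our results do not cover that system with data of both signs.

\end{document}
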